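# Obstructions to pair-of-pants decompositions and a sharp Chern number inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin proved that every smooth projective hypersurface decomposes into higher-dimensional pairs of pants. Golla and Martelli asked which closed manifolds do, and whether there is any obstruction in dimension four. We prove that a symplectic 4-manifold which decomposes smoothly into pairs of pants, and is not rational or ruled, satisfies $c_1^2\le c_2$. The constant is optimal. Hence Mikhalkin's theorem fails for complete intersections, and decomposability depends on the smooth structure, already for manifolds homeomorphic to $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$. We also show that decomposable manifolds of every even dimension $\ge4$ have zero simplicial volume.

## 1. Introduction

The open pair of pants $\mathcal P_m$ is the complement of $m+2$ generic hyperplanes in $\mathbb{CP}^m$. A *pants decomposition* [M, GM] of a closed smooth $2n$-manifold is a map $p:M\to X$ onto an $n$-dimensional polyhedron, locally modelled on Mikhalkin's tropical fibration of $\mathbb{CP}^n$.

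Locally over $X$, such a map is a product of copies of $\log|\cdot|:\mathbb C^*\to\mathbb R$, copies of $|\cdot|:\mathbb C\to[0,\infty)$, and at most one tropical fibration of some $\mathcal P_m$. For $m=1$ the latter maps onto a Y-shaped graph, with a $\theta$-shaped graph over the vertex. The gluings are only smooth. They need not respect a complex structure, a symplectic form, or even the complex orientation of the pants.

### Previous results

Mikhalkin [M] decomposed every smooth hypersurface of $\mathbb{CP}^{n+1}$, using $d^3$ pairs of pants for a surface of degree $d$. Golla and Martelli [GM] decomposed several families of 4-manifolds, including all $p\mathbb{CP}^2\#q\overline{\mathbb{CP}}{}^2$, and realized every finitely presented fundamental group. They asked which manifolds decompose, and noted that they knew of no closed 4-manifold that does not.

Zhang [Z] decomposed a surface of degree $d\ge5$ into $d(d-4)^2$ pairs of pants and pieces of K3 surfaces, and matched this number with the Yamabe invariant. He also suggested that complex hyperbolic manifolds should not decompose. To my knowledge, no obstruction has been proved in dimension four or higher.

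### New results

For a closed connected oriented 4-manifold write $c_1^2=2\chi+3\sigma$ and $c_2=\chi$. "Rational or ruled" includes blow-ups. Let $P$ be the compact two-dimensional pair of pants.

**Theorem A.** *Let $M$ be a closed connected oriented 4-manifold with a pants decomposition.*

1. *If $M$ is symplectic and is not rational or ruled, then $c_1^2(M)\le c_2(M)$.*
2. *If $M$ is symplectic with $b^+>1$ and has minimal model $M_{\min}$, then $c_1^2(M_{\min})\le c_2(M)$.*
3. *If $M$ is simply connected, $b^+>1$, and some Seiberg–Witten invariant is nonzero, then $c_1^2(M)\le c_2(M)$.*

*If products $P\times P$ are also allowed as pieces (Definition 2.1), the same statements hold with $2c_2$ in place of $c_2$.*

Both constants are optimal. Mikhalkin's surfaces have $c_1^2=d(d-4)^2$ and $c_2=d(d^2-4d+6)$, and the ratio tends to $1$. A product of two curves of genus at least two decomposes into copies of $P\times P$ and has $c_1^2=2c_2$.

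**Corollary B.**

1. *A smooth complete intersection surface of multidegree $2\le d_1\le\dots\le d_r$ has no pants decomposition if $r\ge8$, or if $r=2$ and $(d_1-5)(d_2-5)>10$. The same holds for all but finitely many multidegrees with $\sum_{i<r}(d_i-1)\ge5$.*
2. *Let $(p,q)=(1,2)$, or let $p\ge3$ be odd and $p<q\le3p$. Then the decomposable manifold $p\mathbb{CP}^2\#q\overline{\mathbb{CP}}{}^2$ is homeomorphic to a symplectic manifold with no pants decomposition. So is every smooth surface in $\mathbb{CP}^3$ of odd degree $d\ge11$.*
3. *Some simply connected projective surfaces do not decompose even when products $P\times P$ are allowed.*

Let $s$ denote scalar curvature, put $s_-=\max(-s,0)$, and define
$$\mathcal I(M)=\inf_g\int_M s_-^2\,d\mu_g .$$

**Theorem C.** *If a closed 4-manifold $M$ has a decomposition with $a$ four-dimensional pairs of pants and $b$ products $P\times P$, then*
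$$\mathcal I(M)\le32\pi^2(a+2b).$$
*In particular its Yamabe invariant is at least $-4\pi\sqrt{2(a+2b)}$.*

With LeBrun's estimate (Lemma 5.2 with $W=M$), this shows that every pants decomposition of a surface of degree $d\ge5$ in $\mathbb{CP}^3$ uses at least $d(d-4)^2$ pairs of pants. So Mikhalkin's count $d^3$ is asymptotically optimal among all smooth decompositions.

**Theorem D.** *A closed oriented manifold of dimension $2n\ge4$ with a pants decomposition has zero simplicial volume. In particular, closed oriented real or complex hyperbolic manifolds of these dimensions do not decompose.*

These conditions are necessary. I do not claim that they characterize the decomposable manifolds.

**The idea of Theorem A.** A pair of pants contributes $1$ to $\chi$. By Theorem C and Seiberg–Witten theory it contributes at most $1$ to $c_1^2$. The difficulty is that a decomposition may also contain any number of pieces $P\times D^2$, each with $\chi=-1$. We cancel these pieces, at the price of cutting $M$ along copies of $S^3$ and $S^1\times S^2$. We then localize the Seiberg–Witten estimate to one of the resulting parts.

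## 2. Blocks

A *facet* is a copy of $P\times S^1$ (a *pants facet*) or of $D^2\times S^1$. A *strip* is a copy of $T^2\times I$, fibred by tori. Let $A$ be an annulus, and let $B$ be $\mathbb{CP}^2$ minus an open regular neighbourhood of four generic lines.

A *block* is one of the following 4-manifolds. The boundary of each consists of disjoint facets joined by strips.

| block | pants facets | solid torus facets | $\chi$ |
|---|---|---|---|
| $B$ | 4 | 0 | $1$ |
| $P\times P$ | 6 | 0 | $1$ |
| $P\times D^2$ | 1 | 3 | $-1$ |
| $D^2\times D^2$ | 0 | 2 | $1$ |
| $P\times S^1\times I$ | 2 | 0 | $0$ |
| $D^2\times S^1\times I$ | 0 | 2 | $0$ |
| $Q=A\times S^1\times I$ | 1 | 1 | $0$ |

Corners are rounded throughout. In the first four rows the strips are neighbourhoods of the corner tori. In the next two rows the facets are the two ends. For $Q$, divide $A$ into a pair of pants $P$, a disc $\Delta$, and a thin annulus between them. The facets are $P\times S^1\times0$ and $\Delta\times S^1\times0$, and the rest of $\partial Q$ consists of two strips.

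We call $B$ and $P\times P$ *thick*, and the other blocks *thin*.

**Definition 2.1.** A *block decomposition* of a closed 4-manifold is a splitting $M=V\cup F$ of the following kind. The manifold $V$ is obtained from finitely many blocks by gluing all facets in pairs by diffeomorphisms. Thus $\partial V$ is a union of strips and is fibred by tori. The manifold $F$ is a torus bundle over a compact surface, extending this fibration.

This is the meaning of a decomposition allowing products in Theorems A and C.

A pants decomposition $M\to X$ gives a block decomposition without $P\times P$ or $Q$. Indeed, the preimages of small stars of the vertices of $X$ are copies of $B$, $P\times D^2$ and $D^2\times D^2$ [GM, §4]. Cut the remaining parts of the one-dimensional strata into arcs. By local triviality, thin neighbourhoods of these arcs have preimages $P\times S^1\times I$ or $D^2\times S^1\times I$. Over the rest of $X$ we have a torus bundle.

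Fix boundary collars in $P$ and $D^2$. The circle acts on $P\times S^1$ by rotating the last factor. The torus acts on each boundary collar of $P\times S^1$, and on all of $D^2\times S^1$. A diffeomorphism of a facet is *linear* if it preserves the collar coordinates and, up to automorphisms of the groups, these actions. We use two classical facts.

**(L1)** Every diffeomorphism of a facet is isotopic to a linear one, and the torus fibration of a strip is unique up to isotopy [W1, W2]. A linear diffeomorphism of $P\times S^1$ has the form $(u,\zeta)\mapsto(\varphi(u),\gamma(u)\zeta^{\pm1})$, so it extends to the block $P\times D^2$.

**(L2)** The inclusion of the affine group of $T^2$ in $\mathrm{Diff}(T^2)$ is a homotopy equivalence [EE]. Hence a fibrewise affine structure on $\partial F$ extends over $F$.

## 3. Removing the blocks of negative Euler characteristic

**Proposition 3.1.** *Let $M$ be closed and oriented, with a block decomposition. There are finitely many disjoint hypersurfaces in $M$, each diffeomorphic to $S^3$ or $S^1\times S^2$, which cut $M$ into connected parts $W$ of two kinds.*

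1. *$W\cong P\times S^2$.*
2. *$W$ is the complement of tubular neighbourhoods of finitely many points and circles in a closed manifold $\widehat W$. This manifold has a block decomposition without $P\times D^2$, and without $P\times P$ if the decomposition of $M$ had none.*

*In the second case, $\widehat W$ has at most $\chi(\widehat W)$ thick blocks.*

*Proof.* Suppose there is a block $P\times D^2$. Its unique pants facet is glued to a pants facet of another block $E$. Let $U$ be the union of the two blocks along this facet only. By (L1), $U$ is obtained from $E$ by filling the circle fibres of that facet with discs. We replace $U$ by a new union of pieces with the same facets and strips on its boundary.

*Case $E=P\times S^1\times I$.* Then $U$ is a single block $P\times D^2$.

*Case $E=B$.* The filling puts back one of the four lines. So $U$ is the complement of a neighbourhood of three lines, and $U\cong T^2\times D^2$. Its boundary consists of three copies of $A\times S^1$, separated by strips. Each copy contains a pants facet of $B$ and a solid torus facet of $P\times D^2$, arranged as in $Q$. Collars of the three copies are therefore blocks $Q$. The remainder of $U$ is a torus times a disc, which we add to $F$.

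*Case $E=P\times P$.* Then $U=A\times P$. Collars of the three components of $A\times\partial P$ are blocks $Q$. The remainder consists of a block $P\times S^1\times I$ and three copies of a torus times a rectangle, which we add to $F$.

*Case $E=Q$.* Identify $S^1\times I$ with the annulus between concentric discs $D_1^2\subset D_2^2$. Then
$$U=(A\times D^2_2)\setminus\operatorname{int}(\Delta\times D^2_1).$$
Cut along a 3-sphere parallel to the inner boundary and cap both sides with balls. This turns $U$ into a block $A\times D^2=D^2\times S^1\times I$ and a block $D^2\times D^2$.

*Case $E=P\times D^2$.* Then $U=P\times S^2$. Each of its three boundary components is $S^1\times S^2$ and contains two solid torus facets. Cut along parallel copies of the three components and set aside the central $P\times S^2$. Cap each remaining collar with $S^1\times B^3$, obtaining three blocks $D^2\times S^1\times I$.

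The first move decreases the number of blocks and preserves the number of copies of $P\times D^2$. The other moves decrease the latter number. So the process ends with no $P\times D^2$. No move creates a thick block.

All caps lie in blocks without pants facets, and later moves never touch such blocks. Hence all the cutting hypersurfaces lie in the original manifold $M$ and are disjoint.

Finally, facets, strips and torus bundles have zero Euler characteristic. Thus $\chi(\widehat W)$ is the sum of the Euler characteristics of its blocks, and the last assertion follows from the table. ∎

## 4. Proof of Theorem C

We put Kähler–Einstein metrics on the thick blocks and collapse everything else. The collapse is a relative version of ideas of Cheeger–Gromov [CG] and Paternain–Petean [PP].

### 4.1 Metrics of Poincaré type

A thick block is the complement of a neighbourhood of a normal crossing divisor $D=\bigcup D_i$ in a surface $Z$. Either $Z=\mathbb{CP}^2$ and $D$ consists of four lines, or $Z=\mathbb{CP}^1\times\mathbb{CP}^1$ and $D$ consists of three lines from each ruling. The class $K_Z+D$ is ample, with square $1$ or $2$ respectively.

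Near a point of $D$, take smooth complex-valued coordinates in which each branch of $D$ is $\{w_i=0\}$, where $w_i$ is a smooth nowhere-zero multiple of a holomorphic defining function. Write $w_i=\exp(-y_i+\sqrt{-1}\,\theta_i)$. Consider the frame consisting of
$$y_i\partial_{y_i},\qquad y_i\partial_{\theta_i},\tag{1}$$
and the coordinate fields of the remaining coordinate, if there is one. A Riemannian metric on $Z\setminus D$ has *Poincaré type* if, in these frames, its matrix is bounded, is uniformly positive definite, and has bounded frame derivatives of each order.

A function smooth on $Z$ has bounded frame derivatives, since $y^ke^{-y}$ is bounded. A change of coordinates adds smooth functions to $y_i$ and $\theta_i$. So the definition is independent of the coordinates. The frame has constant structure coefficients, so these metrics have bounded curvature. They have finite volume, since $\int^\infty y^{-2}dy<\infty$.

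By Kobayashi [K] (see also [TY]), $Z\setminus D$ has a Kähler–Einstein metric $k$ of Poincaré type, with $\mathrm{Ric}=-k$ and volume $2\pi^2(K_Z+D)^2$. Its scalar curvature is $-4$, so
$$\int s_-^2\,d\mu_k=32\pi^2(K_Z+D)^2.\tag{2}$$

We fix a plumbing neighbourhood of $D$ as follows. Near $D_i$ choose a smooth retraction $\rho_i$ onto $D_i$, a Hermitian metric on $\mathcal O(D_i)$, and a unitary isomorphism $\mathcal O(D_i)\cong\rho_i^*(\mathcal O(D_i)|_{D_i})$. Take all of these to be standard in holomorphic coordinates at the nodes.

The defining section of $D_i$ now identifies a neighbourhood of $D_i$ with a disc bundle. Its unitary fibre coordinate $w_i$ is of the kind used above. The function $|w_i|$ and the rotation field $\partial_{\theta_i}$ are defined on the whole disc bundle.

For small $\delta$, realize the thick block by removing a regular neighbourhood of $D$ contained in $\bigcup\{|w_i|<\delta\}$. Its interior contains the manifold with corners
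$$C=Z\setminus\bigcup\{|w_i|<2\delta\}.$$
Put $x_i=|w_i|/\delta-2$ where $|w_i|\le3\delta$. Extend $x_i$ smoothly as a function of $|w_i|$ that is greater than $1$ elsewhere and constant outside $\{|w_i|<4\delta\}$.

### 4.2 Local symmetries

**Lemma 4.1.** *Let $M$ have a block decomposition. There are a metric $g$, finitely many smooth functions $x_\alpha:M\to\mathbb R$, and Killing fields $K_\alpha$ defined on neighbourhoods of the sets $S_\alpha=\{x_\alpha\le1\}$, with the following properties.*

1. *No $K_\alpha$ vanishes on an open set. Wherever defined, $[K_\alpha,K_\beta]=0$ and $K_\alpha x_\beta=0$.*
2. *The set $\Omega=\{x_\alpha>0\text{ for all }\alpha\}$ is the disjoint union of the interiors of the manifolds $C$, one for each thick block.*
3. *Near each $C$, the pairs $(x_\alpha,K_\alpha)$ with $S_\alpha\cap C\ne\emptyset$ are exactly the pairs $(x_i,\partial_{\theta_i})$ of §4.1.*

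*Proof.* On the boundary of each block, the torus actions on the collars of the facets extend across the strips. For a thick block we take these actions to be generated by the rotations $\partial_{\theta_i}$.

Each thin block also has a global circle action, rotating its last $S^1$ or $D^2$ factor. On pants facets this is the given circle action. On the rest of the boundary it is a subgroup of the given torus action.

Choose a compatible collar $\partial E\times[0,1)$ of each block $E$, and extend the boundary actions as products. For a thick block, let the collar contain all points with some $|w_i|\le4\delta$, with the actions still given by the rotations.

By (L1) we may assume that all facet gluings are linear. The actions then match, and corners can be smoothed in the two-dimensional orbit space. By (L2) the local torus actions extend over $F$ as fibrewise translations. Call a local vector field *admissible* if it comes locally from the Lie algebra of one of these actions. Any two admissible fields commute.

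Partition $M$ into compact sets of three kinds, which we call *leaves*:

- the torus fibres in $F$, and the torus orbits over the strips and facet collars in each level $\partial E\times\{t\}$;
- the sets $(\text{facet minus its collar})\times\{t\}$;
- the *cores*, that is, the complements of the collars in the blocks.

Call a smooth function *basic* if it is constant on leaves. Admissible fields annihilate basic functions. We choose the facet collars of the thick blocks so that the $x_i$ are basic.

Functions of $t$, of the interval coordinates on strips and facet collars, and of the base of $F$ give basic bump functions supported arbitrarily near any leaf. Hence basic partitions of unity exist.

Near each leaf there is a metric preserved by all admissible fields. Over $F$ use a local product. On block collars use the product of an invariant boundary metric with $dt^2$. Extend it over each core, averaging over the circle if the block is thin. Patching with a basic partition of unity gives $g$.

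For each thick block choose a basic function $\beta:M\to[0,1]$ that is $0$ near $C$ and $1$ outside a compact subset of the interior of the block. Take the pairs $\big((1-\beta)x_i+2\beta,\ \partial_{\theta_i}\big)$. At every point near $C$ but outside its interior, one of these functions is nonpositive.

The remaining leaves lie in a compact set disjoint from all the $C$. None is the core of a thick block. So each has a neighbourhood, disjoint from all the $C$, carrying a nontrivial admissible field. Pair this field with a basic function equal to $-1$ near the leaf and to $2$ outside a compact subset of that neighbourhood. Finitely many such pairs complete the construction. ∎

### 4.3 The collapse

Choose $\phi:\mathbb R\to[0,\infty]$, smooth and finite on $(0,\infty)$, with
$$\phi(x)=\infty\ \ (x\le0),\qquad \phi(x)=1/x\ \ (0<x\le\tfrac12),\qquad \phi(x)=0\ \ (x\ge1).$$
Choose a smooth nondecreasing function $\tau$ with $\tau(t)=t$ for $t\le1$ and $\tau(t)=2$ for $3\le t\le\infty$. For large $R$ put
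$$f_\alpha=\phi(x_\alpha),\qquad r_\alpha=R\,\tau(f_\alpha/R),\qquad \lambda_\alpha=e^{r_\alpha}-1 .$$
The functions $r_\alpha$ and $\lambda_\alpha$ are smooth on $M$ and supported in $S_\alpha$. Writing $*$ for the dual metric, define smooth metrics on $M$ by
$$g_R=g+\sum_\alpha dr_\alpha^2,\qquad h_R^*=g_R^*+\sum_\alpha\lambda_\alpha^2\,K_\alpha\otimes K_\alpha.\tag{3}$$

Below, "polynomially bounded" means bounded by $R^m$, with $m$ independent of $R$ and of the point. The $C^3$ norms of the $r_\alpha$ are polynomially bounded with respect to $g$. Hence so are the $C^2$ norms of $g_R$ and $g_R^*$.

**Step 1: the negative part of the sectional curvature of $h_R$ is polynomially bounded.**

Fix $z\in M$ and let $J=\{\alpha:\lambda_\alpha(z)>1\}$. Near $z$ define $g'$ by
$$g'^*=g_R^*+\sum_{\alpha\notin J}\lambda_\alpha^2K_\alpha\otimes K_\alpha .$$
For $\alpha\notin J$ we have $e^{r_\alpha(z)}\le2$. So the 2-jets of $g'$ and $g'^*$ at $z$ are polynomially bounded. For $\alpha\in J$, the first two derivatives of $\log\lambda_\alpha$ at $z$ are polynomially bounded.

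On a neighbourhood of $z$ times $\mathbb R^J$, consider the multiply warped metric
$$G=g'+\sum_{\alpha\in J}\lambda_\alpha^{-2}dt_\alpha^2 .$$
Its curvature involves only the curvature of $g'$ and the first two derivatives of the $\log\lambda_\alpha$. So it is polynomially bounded at $(z,0)$.

By Lemma 4.1(1), the flows of the $K_\alpha$, $\alpha\in J$, commute and preserve $g'$ and every $\lambda_\beta$. Therefore the map
$$(u,t)\mapsto\exp\Big(\sum_{\alpha\in J}t_\alpha K_\alpha\Big)u$$
pushes $G^*$ forward to $h_R^*$. It is thus a Riemannian submersion near $(z,0)$. By O'Neill's formula, the lower curvature bound for $G$ passes to $h_R$.

**Step 2: the part outside $\Omega_R=\{f_\alpha<R\text{ for all }\alpha\}$ is negligible.**

Where $f_\alpha\ge R$ we have $\lambda_\alpha\ge e^R-1$. So (3) gives
$$d\mu_{h_R}\le\frac{d\mu_{g_R}}{\sqrt{1+\lambda_\alpha^2|K_\alpha|^2_{g_R}}}\le\frac{R^m\,d\mu_g}{(e^R-1)\,|K_\alpha|_g}.$$
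A nontrivial Killing field vanishes along a submanifold of codimension at least two, and its derivative is nondegenerate in the normal directions. Hence $1/|K_\alpha|_g$ is integrable on $S_\alpha$. Together with Step 1, this gives
$$\int_{M\setminus\Omega_R}s_-^2\,d\mu_{h_R}\le R^{m'}e^{-R}\longrightarrow0.\tag{4}$$

**Step 3: the limit metric on $\Omega$ has Poincaré type.**

Define $g_\infty$ and $h_\infty$ on $\Omega$ by (3), with $f_\alpha$ in place of $r_\alpha$. Then $h_R=h_\infty$ on $\Omega_R$. Identify the interior of each $C$ with $Z\setminus D$ by stretching radially, so that $y_i=e^{f_i}$ when $f_i$ is large. The frame (1) becomes $\partial_{f_i},\ e^{f_i}\partial_{\theta_i}$.

Consider a point of $\partial C$, and let $i$ range over the one or two indices with $x_i=0$ there. Use the coordinates $(f_i,\theta_i)$, together with a coordinate along $D_i$ if there is only one index. Since $x_i=1/f_i$, the matrix of $g_\infty$ in these coordinates is bounded, uniformly positive definite, and independent of the $\theta_i$, with bounded derivatives. The same is true of
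$$h_\infty^*-\sum_i(e^{f_i}-1)^2\,\partial_{\theta_i}\otimes\partial_{\theta_i}.$$
Pass to the frame (1) and add back the sum. Its coefficients in that frame are $(1-e^{-f_i})^2$. The resulting matrix is bounded and uniformly positive definite, with bounded frame derivatives. So $h_\infty$ has Poincaré type.

**Step 4: inserting the Einstein metrics.**

Let $k$ be the Kähler–Einstein metric on each component of $\Omega$. Choose a cutoff $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\eta_\rho=\prod_\alpha\eta(f_\alpha-\rho),\qquad k_\rho=\eta_\rho k+(1-\eta_\rho)h_\infty .$$
The frame derivatives of $\eta_\rho$ are bounded independently of $\rho$. So the metrics $k_\rho$ have uniformly bounded curvature and are uniformly equivalent to the finite-volume metric $k$. Dominated convergence and (2) give
$$\int_\Omega s_-^2\,d\mu_{k_\rho}\longrightarrow32\pi^2(a+2b).$$

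For $R>\rho+2$, the metric $k_\rho$ on $\Omega_R$ and the metric $h_R$ outside $\Omega_R$ fit together smoothly. Let $R\to\infty$, using (4), and then let $\rho\to\infty$. This proves $\mathcal I(M)\le32\pi^2(a+2b)$.

By Hölder's inequality, the Yamabe constant of the conformal class of any metric is at least $-\|s_-\|_{L^2}$. This completes the proof of Theorem C. ∎

## 5. A localized Seiberg–Witten estimate

For a compact 4-manifold $W$ with boundary, define $\mathcal I(W)$ using only metrics that are products of positive scalar curvature near $\partial W$. Taking a small round sphere shows that $\mathcal I(P\times S^2)=0$.

The next lemma is a form of the surgery construction of [GL, PY].

**Lemma 5.1.** *If $W$ is the complement of tubular neighbourhoods of points and circles in a closed oriented 4-manifold $\widehat W$, then $\mathcal I(W)\le\mathcal I(\widehat W)$.*

*Proof.* Fix a metric on $\widehat W$ and one of the points or circles. Let $j\in\{3,4\}$ be its codimension and $r$ the distance to it. In normal coordinates the metric differs from a flat product metric by $O(r)$. Interpolate so that it equals that flat metric for $r\le\epsilon$. This creates curvature $O(\epsilon^{-1})$ on a set of volume $O(\epsilon^j)$, so it changes $\int s_-^2$ by $O(\epsilon)$.

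Choose a smooth positive concave function $\psi$ on $[0,\infty)$ with $\psi(0)=1$ and $\psi(t)=3\sqrt t$ for large $t$. Multiply the metric on the normal factor $\mathbb R^j\setminus0$ by
$$\psi(\nu r^{2-j})^{4/(j-2)},\qquad \nu>0.$$
A concave function of a harmonic function is superharmonic, so the new metric has $s\ge0$. Near $r=0$ the normal factor is a round cylinder $S^{j-1}\times\mathbb R$.

Cut the conformal factor off to $1$ on $\epsilon/2\le r\le\epsilon$. The cost tends to zero with $\nu$. Truncating the cylinders gives the required metrics on $W$. ∎

A *monopole class* is the real first Chern class of a spin$^c$ structure whose unperturbed Seiberg–Witten equations have a solution for every metric. Call $\kappa$ a *monopole bound* for $M$ if, for every metric, some monopole class $c$ satisfies $(c^+)^2\ge\kappa$. Here $c^+$ is the self-dual harmonic part of $c$.

**Lemma 5.2.** *Let $M=W\cup N$ be a closed oriented 4-manifold split along a hypersurface, with $b^+(N)=0$. The manifold $N$ may be disconnected or empty. Every monopole bound $\kappa$ for $M$ satisfies $32\pi^2\kappa\le\mathcal I(W)$.*

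*Proof.* We may assume $\kappa>0$. We use LeBrun's rescaled equations [L2, §3]. Given a monopole class $c$, a metric $g$ and a smooth function $f>0$, a solution for the metric $f^{-2}g$ yields a solution for $g$ of
$$D_A\Phi=0,\qquad -iF_A^+=f\sigma(\Phi),\qquad\text{where } |\sigma(\Phi)|^2=|\Phi|^4/8 .$$
The Weitzenböck formula gives
$$\int\big(4|\nabla_A\Phi|^2+s|\Phi|^2+f|\Phi|^4\big)=0.$$
By Cauchy–Schwarz,
$$8\int f^{-1}|F_A^+|^2=\int f|\Phi|^4\le\int f^{-1}s_-^2 .$$
Choose $c$ with $(c^+)^2\ge\kappa$, and let $\omega$ be the self-dual harmonic form of unit $L^2$ norm proportional to $c^+$. Since $4\pi^2(c^+)^2=|\int F_A^+\wedge\omega|^2$, we obtain
$$32\pi^2\kappa\le\Big(\int f^{-1}s_-^2\Big)\Big(\int f|\omega|^2\Big).\tag{5}$$

Fix a metric on $W$ of the kind used to define $\mathcal I(W)$. Extend it over $N$, as a product near $\partial N$. Insert cylinders of length $T$ along $\partial W$, and let $\omega_T$ be the form chosen above for this metric.

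We claim that $\int_N|\omega_T|^2\to0$ as $T\to\infty$. Otherwise, by elliptic estimates, a subsequence converges on compact sets to a nonzero self-dual harmonic $L^2$ form on $N\cup(\partial N\times[0,\infty))$. By [APS, §4], the $L^2$ harmonic 2-forms there are identified with the image of $H^2(N,\partial N)\to H^2(N)$, and the intersection form is given by integration. The limit has positive square, contradicting $b^+(N)=0$.

Given $L>1$, choose $1\le f\le L$ with $f=1$ outside $N$ and $f=L$ on the part of $N$ where $s<0$. This is possible because $s>0$ near $\partial N$. The cylinders also have $s>0$, so (5) gives
$$32\pi^2\kappa\le\Big(\int_Ws_-^2+L^{-1}\!\int_Ns_-^2\Big)\Big(1+L\!\int_N|\omega_T|^2\Big).$$
Let $T\to\infty$ and then $L\to\infty$. ∎

## 6. Proofs of Theorem A and Corollary B

We use three known results.

**(SW1)** If $b^+>1$, a class with nonzero Seiberg–Witten invariant is a monopole class, and its square is at least $2\chi+3\sigma$. If $M$ is symplectic with $b^+>1$, all classes $c_1(M_{\min})+\sum\pm E_i$ have nonzero invariant, where the $E_i$ are the exceptional classes. This follows from Taubes' theorem [T] and the blow-up formula.

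**(SW2)** Let $(M,\omega)$ be symplectic with $b^+=1$, and not rational or ruled. Then $c_1\cdot[\omega]\le0$, and $c_1^2\ge0$ if $M$ is minimal [Liu]. If $c_1^2>0$, it follows from [T] that $c_1$ is a monopole class [L1, §4].

**(SW3)** Suppose a connected hypersurface admitting positive scalar curvature splits a closed oriented 4-manifold into two parts with $b^+>0$. Then its Seiberg–Witten invariants vanish; see [KM, §§3.11, 36.1]. In particular the manifold is not symplectic.

### Proof of Theorem A

Put $\mu=1$ if the block decomposition has no $P\times P$, and $\mu=2$ otherwise. We first choose a monopole bound $\kappa$.

In part (3), take $\kappa=c_1^2(M)$.

In part (2), take $\kappa=c_1^2(M_{\min})$. This is a monopole bound because the average of $(c^+)^2$ over the signs in (SW1) is at least $(c_1(M_{\min})^+)^2\ge\kappa$. Part (2) implies part (1) when $b^+>1$.

In part (1) with $b^+=1$, suppose for a contradiction that $c_1^2>\mu c_2$. Here $b_1$ is even, and
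$$c_1^2=9-4b_1-b^-,\qquad c_2=3-2b_1+b^- .$$
If $\mu=1$, we get $b_1+b^-\le2$. If $\mu=2$, we get $b^-=0$, so $M$ is minimal and $c_1^2$ is odd and nonnegative. In both cases $c_1^2>0$, and either $b_1=0$ or $b_2=1$. By (SW2) we may take $\kappa=c_1^2(M)$.

It remains to prove $\kappa\le\mu\chi(M)$ in all these cases. Note that if $b_1(M)>0$, then $M$ is symplectic, and $b^+\ge2$ or $b_2=1$. This implies:

**($*$)** *If $b_1(M)>0$ and $E\subset M$ is a copy of $S^3$, $S^1\times S^2$ or $P\times S^2$, then $b^+(M\setminus E)>0$.*

Indeed, the image of $H_2(E;\mathbb Q)$ in $H_2(M;\mathbb Q)$ is spanned by a class of square zero. Under either condition on the Betti numbers, some class of positive square is orthogonal to it. That class comes from $M\setminus E$.

Cut $M$ as in Proposition 3.1. We claim that each cutting hypersurface $Y$ has three properties.

- (a) $Y$ separates $M$.
- (b) At least one side of $Y$ has $b^+=0$.
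- (c) If $N$ is a side with $b^+(N)=0$, then $H^1(N,\partial N;\mathbb Q)=0$.

Given (a), property (b) follows from (SW3) if $b^+(M)>1$, and is immediate if $b^+(M)=1$. Moreover $H^1(N,\partial N)$ is the kernel of $H^1(M)\to H^1(M\setminus N)$, since $M\setminus N$ is connected. So (a) and (c) are clear when $b_1(M)=0$.

When $b_1(M)>0$ we use a covering trick, as in [KMT]. Finite covers of $M$ are then symplectic.

Suppose $Y$ does not separate. The double cover dual to $Y$ consists of two copies of $M\setminus Y$, separated by two copies of $Y$. Tube the latter together along an arc. The resulting hypersurface $Y\#Y$ is connected and admits positive scalar curvature. Both its sides have $b^+>0$ by ($*$), since surfaces can be moved off the arc. This contradicts (SW3) and proves (a).

If (c) fails, there is a primitive class in $H^1(M;\mathbb Z)$ that vanishes on $M\setminus N$. It defines a connected double cover containing two disjoint copies of $M\setminus N$. Both have $b^+>0$ by ($*$), and the boundary of one separates it from the other. This again contradicts (SW3).

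By (a), the dual graph of the cutting is a finite tree. Using (b), orient each edge away from a side with $b^+=0$, and let $W$ be a sink. Every component $N$ of $\overline{M\setminus W}$ then has connected boundary and $b^+(N)=0$. Lemma 5.2 gives
$$32\pi^2\kappa\le\mathcal I(W).$$

If $W\cong P\times S^2$, then $\kappa\le0$. Also $b_1(M)=0$ by ($*$), so $\chi(M)>0$ and we are done.

Otherwise, let $\widehat W$ have $a$ blocks $B$ and $b$ blocks $P\times P$. Lemma 5.1, Theorem C and Proposition 3.1 give
$$\kappa\le a+2b\le\mu(a+b)\le\mu\chi(\widehat W).$$
By (c) and duality, each $N$ has $b_3(N)=0$ and $b_1(N)\le b_1(\partial N)$. Hence
$$\chi(N)\ge1-b_1(\partial N).$$
The right side is the Euler characteristic of the cap, $B^4$ or $S^1\times B^3$, that replaces $N$ in $\widehat W$. So $\chi(\widehat W)\le\chi(M)$, and $\kappa\le\mu\chi(M)$. ∎

### Proof of Corollary B

(1) Put $e_i=d_i-1$. The surfaces in question have ample canonical class $(\sum e_i-3)H$. Expanding the total Chern class $(1+H)^{r+3}/\prod(1+d_iH)$ gives
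$$c_1^2-c_2=d_1\cdots d_r\,\Theta,\qquad \Theta=\sum_{i<j}e_ie_j-4\sum_ie_i+6 .$$
By Theorem A it suffices to show that $\Theta>0$.

For $r=2$ we have $\Theta=(d_1-5)(d_2-5)-10$. For $r\ge8$, $\Theta$ increases in each $e_i$, so $\Theta\ge\binom r2-4r+6>0$. If $e'=\sum_{i<r}e_i\ge5$, then $\Theta\ge(e_r-4)(e'-4)-10$, which is positive when $e_r\ge15$. Only finitely many multidegrees have $r\le7$ and $e_r\le14$.

(2) For every odd $p\ge1$, Akhmedov and Park [AP] constructed an irreducible symplectic manifold homeomorphic to $p\mathbb{CP}^2\#(p+1)\overline{\mathbb{CP}}{}^2$. It is minimal, is not rational or ruled, and has $c_1^2=4p+3$.

For $p=1$ it has $c_1^2=7>5=c_2$. For $p\ge3$, blow it up $q-p-1$ times. The result has $c_2=p+q+2<4p+3$, so Theorem A(2) applies.

By Freedman's theorem [F], a surface of odd degree $d$ in $\mathbb{CP}^3$ is homeomorphic to $p\mathbb{CP}^2\#q\overline{\mathbb{CP}}{}^2$, where $p$ is odd and
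$$3p=d^3-6d^2+11d-3,\qquad 3q=2d^3-6d^2+7d-3 .$$
For $d\ge11$ these numbers satisfy $p<q\le3p$.

(3) The inequality $c_1^2\le2c_2$ says that $\sigma\le0$. Simply connected surfaces of general type with positive signature exist [MT]. ∎

## 7. Proof of Theorem D

Call an open subset of $M$ *amenable* if the fundamental group of each of its components has amenable image in $\pi_1(M)$. Gromov's vanishing theorem [G] says that a closed oriented manifold has zero simplicial volume if it has an amenable open cover of multiplicity at most its dimension.

Let $p:M\to X$ be a pants decomposition. Let $X'\subset X$ consist of the points lying over the vertex of the Y in a local model with a factor $\mathcal P_1$. For $m\ge2$ the group $\pi_1(\mathcal P_m)$ is abelian [H]. Hence every fibre over $X\setminus X'$ has an amenable neighbourhood.

A fibre over $X'$ is a product $\theta\times T^k$. Let $\Sigma$ be the union of the tori $\{\text{vertex of }\theta\}\times T^k$ in all these fibres. The local model shows that $\Sigma$ is closed in $p^{-1}(X')$. Let $\varphi:M\to\mathbb R$ be the distance to $\Sigma$ in some metric, or zero if $\Sigma$ is empty.

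On a fibre over $X'$, the zero set of $\varphi$ consists of the two vertex tori. Every other level set lies in the product of the three open edges of $\theta$ with $T^k$. In $\mathcal P_1$, the two vertices have disjoint disc neighbourhoods, and so do the three open edges. It follows that every fibre of
$$(p,\varphi):M\to X\times\mathbb R$$
has an amenable neighbourhood.

Since $M$ is compact, each point of the image has a neighbourhood with amenable preimage. The image has covering dimension at most $n+1$, so this cover has a refinement of multiplicity at most $n+2$. Its pullback is an amenable cover of $M$, and $n+2\le2n$. Thus the simplicial volume of $M$ vanishes.

Closed negatively curved manifolds have positive simplicial volume [G], which gives the last assertion. ∎
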